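# Tensor network approximations to quantum field theories in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vacuum of a quantum field theory in any dimension is approximated by a MERA, and hence by an MPS or PEPS, of quasi-polynomial bond dimension. The theory may be interacting, massive or massless, and need not be conformal. We assume local covariance, Haag duality, and two bounds on Gibbs states in finite volume. Bond dimension $\exp(\mathrm{polylog}(N/\epsilon))$ suffices to reproduce all correlation functions of separated observables in $N$ cells up to error $\epsilon$. For scale-invariant theories all layers of the MERA coincide. We verify the assumptions for the massive scalar field in every dimension and for holomorphic chiral conformal field theories.

## 1 Introduction

Tensor networks serve as variational states for quantum field theories, both at and away from criticality. This practice presupposes that the vacuum is close to a network with few parameters. König and Scholz [1] proved such a statement for unitary rational conformal field theories (CFTs) in 1+1 dimensions. They approximated equispaced $n$-point functions of primary fields by matrix product states (MPS) with bond dimension sub-exponential in $n$. Two of their closing questions concern the reach of such results. Can one prove approximation by the multi-scale entanglement renormalization ansatz (MERA) [2]? Can one prove anything for theories that are not conformal?

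We answer both questions, in every dimension, for all theories obeying four assumptions on locality and thermodynamics. None of the assumptions refers to entanglement, a lattice regularization or a mass gap.

### Prior work

Rigorous MERA constructions for free fields have been obtained from wavelets [3, 4, 5]. Rational CFTs in 1+1 dimensions have Euclidean tensor networks with infinite-dimensional bonds [6].

On the lattice, Hastings [7] proved MPS approximation for gapped chains. A recent preprint [8] gives projected entangled-pair states (PEPS) of polynomial bond dimension for unique gapped ground states on the square grid. Cirac and Trivedi [9] do the same for certain critical and chiral states built from free fermions.

These results rely on a gap, on Gaussian states, or on two-dimensional conformal symmetry. We know of no earlier approximation theorem for general gapless theories in two or more space dimensions, or for general non-conformal field theories.

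Several ingredients of our proof are borrowed:

- Exchanging a region between two copies of a theory comes from the split property [10].
- Branched covers are familiar from the replica method [11] and from cyclic orbifolds [12].
- Local swaps with a second copy were used for cellular automata in [13].
- Building a state scale by scale with local circuits follows [2, 14, 15], and the passage from MERA to PEPS follows [16].
- Time averaging against functions with almost exponentially decaying Fourier transform is standard in the theory of nuclearity [17].

### 1.1 Quantum field theories

We describe a theory by its algebras of bounded local observables. As in [18], we suppose that it can be placed on curved spaces. The assumptions, made precise in Section 2, are the following.

1. The observables of a region and their short-time evolution depend only on the geometry of that region.
2. An operator commuting with all observables outside a region belongs to that region. This is Haag duality, which expresses completeness of the theory [19].
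3. A system of size $\ell$ has a bounded partition function at temperatures of order $1/\ell$.
4. A local event that is very unlikely in such a Gibbs state remains very unlikely when space is changed elsewhere.

### 1.2 Results

**Theorem 1.1 (Main result, informal version).** *Consider a theory in $s\ge1$ space dimensions satisfying these assumptions. Divide a box into $N$ cells and let $0<\epsilon<1$. There are a MERA of bond dimension*
$$\chi=\exp\big(O(\log^\gamma(N/\epsilon))\big),$$
*with $\gamma$ independent of $N$ and $\epsilon$, and a local rule assigning lattice operators to observables, such that:*

*(i) Every vacuum correlation function of observables in the box, separated by a few cells, is reproduced up to error $\epsilon$. The number of observables is arbitrary.*

*(ii) The same state is an MPS ($s=1$) or a PEPS ($s\ge2$) of quasi-polynomial bond dimension.*

*(iii) If the theory is scale invariant, all layers of the MERA are the same.*

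The precise statements are Theorem 5.2 and Corollary 5.3.

The result is axiomatic. We verify the assumptions for a non-conformal free theory in every dimension, and for interacting theories with $s=1$. We expect them to hold for the Wilson–Fisher fixed points, but we have not verified them for any interacting theory with $s\ge2$. We treat bosonic theories and bounded observables, whereas [1] treats pointlike fields. The proof gives a large exponent $\gamma$ and no algorithm for finding the tensors.

### Outline

Section 2 contains the definitions. Section 3 shows that local states can be extended with control on the energy. Section 4 constructs an exact MERA with infinite-dimensional bonds, and Section 5 truncates it. Section 6 lists open problems. Appendix A treats the examples.

## 2 Preliminaries

### 2.1 Multi-scale networks

When discussing lattices and cubes we use the maximum norm, and we write $Q_c=[-c,c]^s$. Fix a spacing $a>0$ and a box $\Lambda=[0,L]^s$ with $L\ge2a$, and put $N=(L/a)^s$. Let $\ell_k=2^ka$, and let $k_*$ be the first $k$ with $\ell_k\ge L$. Let $X_k$ be the set of points of $\ell_k\mathbb Z^s$ within distance $9\ell_k$ of $\Lambda$. Each point of each $X_k$ carries a space $\mathbb C^\chi$, called a *wire*.

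A *MERA of bond dimension $\chi$* is a vector produced as follows. One starts with a unit vector on the wires of $X_{k_*}$ and equally many auxiliary wires. One then applies layers $k=k_*-1,\dots,0$. Layer $k$ has one isometric gate for each $j\in X_k$. This gate acts on the wires of $X_{k+1}$ within distance $9\ell_k$ of $j$ and creates the wire $j$. The gates are grouped into
$$q=20^s$$
rounds, and gates in the same round act on disjoint wires. Observables act on the wires of $X_0$.

The wires of $X_{k+1}$ are not used after layer $k$. They can be traced out, as in [15], or carried along. Every lattice site has at least two children in the next finer lattice, so it can pass its own wire to one child and an inherited wire to another. This displays the vector as a pure MERA state with at most two wires per site.

### 2.2 Local nets

A *space* is $\mathbb R^s$ or a closed oriented Riemannian $s$-manifold, possibly disconnected. We write $O\Subset U$ if $O$ has compact closure in $U$, and $O^r$ for the Riemannian $r$-neighbourhood of $O$.

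A *theory* assigns to each space $\Sigma$ a separable Hilbert space $\mathcal H_\Sigma$, a Hamiltonian $H_\Sigma$ whose spectrum has infimum $0$, and von Neumann algebras $\mathcal A(O)\subset B(\mathcal H_\Sigma)$ for open $O\subset\Sigma$. We put $x(t)=e^{itH}xe^{-itH}$. For compact $F$ we put
$$\mathcal A[F]=\bigcap_{O\supset F}\mathcal A(O).$$
On $\mathbb R^s$ there is a translation-invariant vacuum state $\omega=\langle\Omega,\cdot\,\Omega\rangle$.

**(A1) Local covariance.**

- $\mathcal A(\emptyset)=\mathbb C$ and $\mathcal A(\bigcup_iO_i)=\bigvee_i\mathcal A(O_i)$. Algebras of disjoint sets commute.
- If $x\in\mathcal A(O)$, then $x(t)\in\mathcal A(O^{|t|})$.
- Disjoint unions of spaces give tensor products, with additive Hamiltonian.
- An orientation-preserving isometry $\iota:U\to U'$ between open subsets of two spaces induces normal $*$-isomorphisms $\mathcal A(O)\to\mathcal A(\iota O)$ for $O\Subset U$. They respect inclusions and composition, and commute with time evolution as long as $O^{|t|}\Subset U$.

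In the last situation we say that the spaces *share* $U$, and we suppress the isomorphisms.

**(A2) Haag duality.** If $\Sigma$ is closed and $F\subset\Sigma$ is compact, then $\mathcal A(\Sigma\setminus F)'=\mathcal A[F]$.

### 2.3 Gibbs states and energy tails

The symbol $\vartheta(u)$ denotes a function $Ce^{-u^\nu}$ of $u\ge0$, with $C,\nu>0$. Like $C$ and $c$, it may change from line to line.

**Definition 2.1.** For states $\phi,\psi$ on a von Neumann algebra, write $\phi\prec\psi$ if
$$0\le x\le1,\quad\psi(x)\le e^{-u}\quad\Longrightarrow\quad\phi(x)\le\vartheta(u).$$
Given a self-adjoint operator $K$, call a positive trace-class operator $\sigma$ *tame* if $\mathrm{Tr}(\sigma1_{|K|\ge E})\le\vartheta(E)$ for all $E\ge0$. Unless stated otherwise, $K$ is the Hamiltonian.

The theory *at scale $\ell$* assigns to $\Sigma$ the data of the dilated space $\ell\Sigma$, with Hamiltonian $\ell H_{\ell\Sigma}$. The next two assumptions are imposed at every scale $\ell\ge a$. Their constants may depend on the spaces and regions, but not on $\ell$.

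**(A3) Partition function.** For closed $\Sigma$, $\mathrm{Tr}\,e^{-H_\Sigma/2}\le C$.

We write $\rho_\Sigma$ for the Gibbs state proportional to $e^{-H_\Sigma}$.

**(A4) Local continuity.** If closed spaces $\Sigma,\Sigma'$ share $U$ and $O\Subset U$, then $\rho_\Sigma\prec\rho_{\Sigma'}$ on $\mathcal A(O)$. The same holds for $\Sigma=\mathbb R^s$, with $\omega$ in place of $\rho_\Sigma$.

At a fixed scale, (A1) already implies that $\rho_\Sigma(x)\to0$ as $\rho_{\Sigma'}(x)\to0$, since Gibbs states are faithful and normal. Assumption (A4) asks for a rate. By data processing, it holds whenever a sandwiched Rényi divergence of order greater than one between the two restricted states is bounded. If $\rho_\Sigma$ is replaced by a non-degenerate ground state, the rate is automatic at each fixed scale (Lemma A.1).

We call the theory *scale invariant* if the theories at all scales are isomorphic, compatibly with the vacuum. Then (A3) and (A4) need only be checked at one scale.

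**Lemma 2.2.** *(i) The relation $\prec$ is transitive. It is preserved by composing both states with a unital completely positive map.*

*(ii) It is preserved by tensoring both states with the same normal state.*

*(iii) If $H\ge0$ has spectral infimum $0$ and $\mathrm{Tr}\,e^{-H/2}\le C$, a normal state $\phi$ is tame if and only if $\phi\prec\rho$, where $\rho\propto e^{-H}$.*

*Proof.* Part (i) is immediate. Part (ii) follows by applying the definition to the slice $(\mathrm{id}\otimes\tau)(x)$, where $\tau$ is the additional state.

For (iii), let $\Pi=1_{H<E}$. Since $\rho(1-\Pi)\le Ce^{-E/2}$, the relation $\phi\prec\rho$ implies tameness. Conversely, $x\le2\Pi x\Pi+2(1-\Pi)$ for $0\le x\le1$. Hence $\phi(x)\le Ce^E\rho(x)+\vartheta(E)$, and we take $E=u/2$. ∎

**Example 1.** The free scalar field of mass $m>0$ satisfies (A1)–(A4) for every $s$ and $a$ (Appendix A.1).

**Example 2.** For $s=1$, every holomorphic conformal net satisfies (A1)–(A4) and is scale invariant (Appendix A.2). This includes the Moonshine net [20].

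### 2.4 Proof strategy

We first construct an isometry that moves the content of a cube into an ancilla, while spreading other operators by only a tiny distance. It is a swap with a second copy of the theory. To keep the swap local along the surface of the cube, we perform it in many steps. Each step changes a double cover of space inside one small region.

Applying such isometries to overlapping cubes encodes the field in a lattice of ancillas. The isometries of one scale are local operators, so they can be executed on the encoding at the next coarser scale. This gives an exact MERA.

To truncate it, we choose the steps so that they preserve tameness. Counting low-energy states then bounds the effective dimension of each wire.

## 3 Extending local states with bounded energy

In Sections 3.1 and 3.2, $K$ is any self-adjoint operator on a separable Hilbert space $\mathcal H$. Time evolution and tameness refer to $K$. Fix $0<\delta\le1$. For von Neumann algebras on $\mathcal H$, write $\mathcal N\subset_\delta\mathcal M$ if $x(t)\in\mathcal M$ for all $x\in\mathcal N$ and $|t|\le\delta$. The constants in the conclusions depend only on $\delta$ and the constants in the hypotheses.

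### 3.1 Time averages as sums of squares

A functional dominated by a vector state extends by applying the square root of its Radon–Nikodym derivative to that vector. Square roots destroy smoothness in time, and with it the energy bounds. We avoid them by alternately averaging and subtracting a square.

**Lemma 3.1.** *There is a probability measure $\mu$ on $[-\delta,\delta]$ with the following property. Let $\mathcal N\subset_\delta\mathcal M$, let $\sigma$ be tame, and let $\phi$ be a functional on $\mathcal M$ with $0\le\phi\le\sigma|_{\mathcal M}$. Then there is a tame $\tau$ with*
$$\mathrm{Tr}(\tau x)=\int\phi(x(t))\,d\mu(t)\qquad(x\in\mathcal N).$$

*Proof. Step 1: an invariant purification.* Let $\zeta_0\in\mathcal H\otimes\mathcal G_0$ purify $\sigma$, and put $\Pi_n=1_{[n,n+1)}(K)$ for $n\in\mathbb Z$. Choose $\nu>0$ with $\|\Pi_n\zeta_0\|\le Ce^{-3|n|^\nu}$. On $\ell^2(\mathbb Z\times\mathbb N_0)$ define
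$$M|n,k\rangle=n|n,k\rangle,\qquad A|n,k\rangle=2|n,k-1\rangle,\qquad D=e^{-|M|^\nu},$$
with $A|n,0\rangle=0$. Put $\mathcal G=\mathcal G_0\otimes\ell^2(\mathbb Z\times\mathbb N_0)$, $Y=K-M$, and
$$\zeta=\sum_{n,k}e^{2|n|^\nu}2^{-k}(K-n)^k\Pi_n\zeta_0\otimes|n,k\rangle,\qquad J=\sum_ne^{-|n|^\nu}\langle n,0|.$$
Both have bounded norm. Comparing components gives $Y\zeta=A\zeta$ and $JD\zeta=\zeta_0$. The operators $Y,A,D$ commute. Hence $U(t)=e^{itY}e^{-itA}$ satisfies
$$\|U(t)\|\le e^{2|t|},\qquad U(t)x\zeta=x(t)\zeta\quad(x\in B(\mathcal H)).\tag{1}$$

Since $0\le\phi\le\sigma$, there is $0\le k\le1$ in $\mathcal M'\bar\otimes B(\mathcal G_0)$ with $\phi(x)=\langle\zeta_0,kx\zeta_0\rangle$. Put $k_0=DJ^*kJD$ and $b=\|J\|^2$. Then
$$\phi(x)=\langle\zeta,k_0x\zeta\rangle,\qquad0\le k_0\le bD^2,\qquad k_0\in\mathcal M'\bar\otimes B(\mathcal G).$$

*Step 2: the iteration.* Fix a probability density $f$ supported in $[-1,1]$ with $\|f^{(m)}\|_1\le C^{m+1}m^{2m}$ for all $m$, that is, a Gevrey bump function. For $j\ge0$ put
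$$w_j=\frac{\delta}{10(j+1)^2},\qquad f_j(t)=w_j^{-1}f(t/w_j),\qquad b_j=2^{1-j}b.$$
Define recursively
$$h_j=\int f_j(t)\,U(t)^*k_jU(t)\,dt,\qquad g_j=b_j^{-1/2}h_j,\qquad k_{j+1}=h_j-g_j^2.$$
If $0\le k_j\le b_j/2$, then $0\le h_j\le b_j$, because $e^{4w_j}\le2$. It follows that $0\le k_{j+1}\le b_j/4=b_{j+1}/2$. So these bounds hold for all $j$.

Moreover $k_{j+1}\le h_j$, the operator $D$ commutes with $U(t)$, and $\sum_jw_j<\delta/6$. Therefore
$$g_j^2\le h_j\le b_j,\qquad g_j^2\le h_j\le2bD^2.\tag{2}$$

By induction, $g_j$ lies in the algebra generated by $B(\mathcal G)$ and the translates of $\mathcal M'$ by times at most $w_0+\dots+w_j$. Let $\mu_j$ be the infinite convolution $f_j*f_{j+1}*\cdots$, and let $\mu=\mu_0$. Then $g_j$ commutes with $x(t)$ for $x\in\mathcal N$ and $t\in\operatorname{supp}\mu_{j+1}$.

For $x\in\mathcal N$ put $I_j=\int\langle\zeta,k_jx(t)\zeta\rangle\,d\mu_j(t)$. By (1),
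$$I_j=\int\langle\zeta,h_jx(t)\zeta\rangle\,d\mu_{j+1}(t)=\int\langle g_j\zeta,x(t)g_j\zeta\rangle\,d\mu_{j+1}(t)+I_{j+1}.$$
Also $I_j\to0$. Thus the positive trace-class operator defined by
$$\mathrm{Tr}(\tau x)=\sum_j\int\langle g_j\zeta,x(t)g_j\zeta\rangle\,d\mu_{j+1}(t)\qquad(x\in B(\mathcal H))$$
has the required restriction to $\mathcal N$.

*Step 3: the energy.* Since $U(t)\zeta=\zeta$, we have
$$h_j\zeta=\int f_j(t)\,e^{itA^*}e^{-itY}k_j\zeta\,dt.$$
Integrating by parts $m$ times gives $\|Y^mh_j\zeta\|\le Cb_j(Cm^2/w_j)^m$. Taking $m$ of order $\sqrt{w_jE}$, we obtain
$$\|1_{|Y|\ge E}\,g_j\zeta\|^2\le C2^{-j}e^{-c\sqrt E/(j+1)}.$$
By (2),
$$\|1_{|M|\ge E}\,g_j\zeta\|^2\le C\min\{2^{-j},e^{-2E^\nu}\}.$$
Both bounds sum over $j$ to at most $\vartheta(E)$. For the first, split the sum at $j=E^{1/4}$. Finally $1_{|K|\ge2E}\le1_{|Y|\ge E}+1_{|M|\ge E}$, so $\tau$ is tame. ∎

### 3.2 The extension theorem

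**Theorem 3.2.** *Let $\mathcal M_2\subset_\delta\mathcal M_1\subset_\delta\mathcal M_0$. Let $\phi$ be a normal state on $\mathcal M_0$ with $\phi(x(t))=\phi(x)$ for $x\in\mathcal M_1$ and $|t|\le\delta$. Suppose that $\phi\prec\sigma$ on $\mathcal M_0$ for some tame state $\sigma$. Then $\phi|_{\mathcal M_2}$ extends to a tame state on $B(\mathcal H)$.*

*Proof.* For $i\ge0$, let $\phi_i^+$ be the positive part of $\phi-e^{2i}\sigma$ on $\mathcal M_0$. Its norm is the supremum of $\phi(x)-e^{2i}\sigma(x)$ over $0\le x\le1$. This is at most $\vartheta(i)$, because only elements with $\sigma(x)\le e^{-2i}$ contribute.

Let $\eta,\zeta,\xi_i$ be the GNS vectors of $\phi,\sigma,\phi_i^+$ on $\mathcal M_0$. Since $\phi\le e^{2i}\sigma+\phi_i^+$, the map $x(e^i\zeta\oplus\xi_i)\mapsto x\eta$ extends to a contraction intertwining $\mathcal M_0$. Its first component gives an intertwiner $S_i$ with
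$$\|S_i\|\le e^i,\qquad\|\eta-S_i\zeta\|\le\vartheta(i).$$
Put $S_{-1}=0$ and $v_i=(S_i-S_{i-1})\zeta$, and let $\phi_i$ be the vector functional of $v_i$. Then $\phi_i\le4e^{2i}\sigma$ and $\phi_i(1)\le\vartheta(i)$. Since $\eta=\sum_iv_i$, the Cauchy–Schwarz inequality gives
$$\phi\le2\sum_i(i+1)^2\phi_i.$$

Apply Lemma 3.1 to $\phi_i/(4e^{2i})$ and the pair $\mathcal M_1\subset_\delta\mathcal M_0$. We obtain $\tau_i$ extending the time average of $\phi_i$, with
$$\mathrm{Tr}(\tau_i1_{|K|\ge E})\le\min\{\vartheta(i),e^{2i}\vartheta(E)\}.$$
Splitting the sum at a small power of $E$ shows that $\sigma'=2\sum_i(i+1)^2\tau_i$ is tame. On $\mathcal M_1$ the state $\phi$ equals its own time average, so $\phi\le\sigma'$ there. A second application of Lemma 3.1, to $\phi$, $\sigma'$ and the pair $\mathcal M_2\subset_\delta\mathcal M_1$, finishes the proof. ∎

### 3.3 Changing the topology of space

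From now on we assume (A1)–(A4). All constants are uniform in the scale, since only finitely many spaces and regions enter the estimates.

**Corollary 3.3.** *Let closed spaces $\Sigma,\Sigma'$ share $U$, and let $O\Subset U$. There is an isometry $V:\mathcal H_\Sigma\to\mathcal H_{\Sigma'}\otimes\mathcal K$, with $\mathcal K$ separable, such that $Vx=(x\otimes1)V$ for $x\in\mathcal A(O)$. The channel $\sigma\mapsto\mathrm{Tr}_{\mathcal K}V\sigma V^*$ maps tame states to tame states.*

*Proof.* Choose $\delta$ and open sets $O=O_2\subset O_1\subset O_0\Subset U$ with $O_{i+1}^\delta\subset O_i$. Let $R$ be the conjugate space of $\mathcal H_\Sigma$, with conjugate Hamiltonian $H_R$ and Gibbs state $\rho_R$. Let $\eta=\rho_\Sigma^{1/2}\in\mathcal H_\Sigma\otimes R$. This vector is annihilated by $H_\Sigma-H_R$.

On $\mathcal H_{\Sigma'}\otimes R$ put
$$K=H_{\Sigma'}-H_R,\qquad\mathcal M_i=\mathcal A(O_i)\bar\otimes B(R).$$
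By (A1), $\eta$ defines a normal state $\phi$ on $\mathcal M_0$ with the invariance required in Theorem 3.2. The vector $\eta$ is tame for $H_\Sigma+H_R$. Hence Lemma 2.2 and (A4) give
$$\phi\prec\rho_\Sigma\otimes\rho_R\prec\rho_{\Sigma'}\otimes\rho_R\quad\text{on }\mathcal M_0.$$
The last state is tame for $K$. So $\phi|_{\mathcal M_2}$ has a $K$-tame extension, which we purify by $\xi\in\mathcal H_{\Sigma'}\otimes R\otimes\mathcal K$.

The map $x\eta\mapsto x\xi$ for $x\in\mathcal M_2$ is isometric. Its domain is dense, because $\rho_\Sigma$ is faithful. It intertwines $\mathcal M_2$, and in particular $B(R)$. So it has the form $V\otimes1_R$, where $V$ intertwines $\mathcal A(O)$.

The channel maps $\rho_\Sigma$ to the marginal of $\xi$ on $\mathcal H_{\Sigma'}$. This marginal is tame, since $H_{\Sigma'}\le|K|+H_R$ and the marginal of $\xi$ on $R$ is $\rho_R$. For a general tame input, apply Lemma 2.2 (i) and (iii). ∎

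## 4 Correlation functions via an exact MERA

### 4.1 Absorbing a cube

Let $\mathbb T$ be the flat torus of side $100q$, and put $r=1/(5q)$. For compact $G$, let $G^{+r}$ be its closed $r$-neighbourhood in the maximum norm.

**Proposition 4.1.** *At each scale $\ell\ge a$ there is an isometry $V:\mathcal H_{\mathbb T}\to\mathcal H_{\mathbb T}\otimes\mathcal K$, with $\mathcal K$ separable and infinite-dimensional, such that:*

*(a) $V=\sum_iv_i\otimes e_i$, with $v_i\in\mathcal A[Q_2]$ and $(e_i)_{i\ge0}$ an orthonormal basis of $\mathcal K$.*

*(b) For each compact $G\subset Q_4$ there is a normal $*$-homomorphism, not necessarily unital,*
$$\lambda:\mathcal A[G]\to\mathcal A[G^{+r}\setminus Q_1^\circ]\,\bar\otimes\,B(\mathcal K),\qquad\lambda(y)V=Vy.$$

*(c) With $\Phi(x)=V^*(x\otimes1)V$, the state $\rho_{\mathbb T}\circ\Phi$ is tame.*

We call $V$ an *absorber*.

*Proof. Step 1: a chain of double covers.* Choose a smooth $\theta:\mathbb T\to[0,1]$ equal to $1$ on $Q_{5/4}$ and to $0$ outside $Q_{7/4}$. Using a fine grid, choose smooth $\varphi_1,\dots,\varphi_n\ge0$ whose sum is $1$ on $Q_{7/4}\setminus Q_{5/4}^\circ$. We arrange that $\varphi_k$ is supported in the interior of a closed cube $B_k\subset Q_2^\circ\setminus Q_1$ of diameter at most $3^{-s}r$. We also arrange that the cubes form $3^s$ consecutive groups, each consisting of pairwise disjoint cubes. Put
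$$f_k=1+(\varphi_1+\dots+\varphi_k)(e^{2\pi i\theta}-1).$$
Then $f_0=1$ and $f_n=e^{2\pi i\theta}$.

By Sard's theorem, the maps $f_k:\mathbb T\to\mathbb C$ have a common regular value $c$ with $|c|<1/2$. Thus
$$\Sigma_k=\{(x,w)\in\mathbb T\times\mathbb C:\ w^2=f_k(x)-c\}$$
is a closed $s$-manifold, oriented by its defining equation. Let $p$ be the projection to $\mathbb T$. It preserves orientation where $w\ne0$.

Give $\Sigma_k$ the metric $|dx|^2+u(|w|)|dw|^2$. Here $u\ge0$ is smooth, equals $1$ near $0$, and vanishes on $[1/2,\infty)$. This is positive definite, because $p$ is a local diffeomorphism where $w\ne0$. The spaces $\Sigma_{k-1}$ and $\Sigma_k$ share $p^{-1}(\mathbb T\setminus\operatorname{supp}\varphi_k)$.

The two ends of the chain are given by
$$\Sigma_0:\ w=\pm w_0,\quad w_0=\sqrt{1-c},\qquad\qquad\Sigma_n:\ w=\pm e^{i\pi\theta}\sqrt{1-ce^{-2\pi i\theta}}.$$
Both are isometric to $\mathbb T\sqcup\mathbb T$. In each case we call the sheet with the plus sign the *field sheet*. Outside $Q_2$ both field sheets have $w=w_0$. Over $Q_1$, the field sheet of $\Sigma_n$ has $w=-w_0$.

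*Step 2: the isometry.* Let $V_k$ be the isometry of Corollary 3.3 from $\Sigma_{k-1}$ to $\Sigma_k$, for the region $O_k=p^{-1}(\mathbb T\setminus B_k)$. Let $\Omega_{\mathbb T}$ be a ground state on the second sheet of $\Sigma_0$, and define
$$V\psi=V_n\cdots V_1(\psi\otimes\Omega_{\mathbb T}).$$
The space $\mathcal K$ consists of the second sheet of $\Sigma_n$ and the ancillas of all the $V_k$, enlarged if necessary.

Every $V_k$ intertwines the algebra of the field sheet outside $Q_2$. This gives (a), by (A2). Every $V_k$ preserves tameness, which gives (c).

*Step 3: locality.* Let $F\subset\Sigma_{k-1}$ be compact, and let $y$ belong to $\mathcal A[F]$ tensored with the operators on the earlier ancillas. There are two cases.

- If $F\subset O_k$, then $V_ky=yV_k$. We leave $y$ and $F$ unchanged.
- Otherwise we replace $y$ by $y'=V_kyV_k^*$, so that $y'V_k=V_ky$. The operator $y'$ commutes with $\mathcal A(O_k\setminus F)$. By (A2) we may replace $F$ by $(F\cap O_k)\cup p^{-1}B_k$.

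In both cases the replacement is a normal $*$-homomorphism. Start with $F=G\times\{w_0\}$, and let $\lambda$ be the composition of all $n$ replacements.

Within one group the cubes are disjoint. Hence a cube is added only if it meets the set $p(F)$ as it was at the start of that group. So each group enlarges $p(F)$ by at most $3^{-s}r$, and at the end $p(F)\subset G^{+r}$.

No point over $Q_1$ is ever added. The original points over $Q_1$ have $w=w_0$, so they end up on the second sheet of $\Sigma_n$. This proves (b). ∎

### 4.2 Reconstruction of local observables

By (A1), statements (a) and (b) can be transported to $\mathbb R^s$. At scale $\ell$ we obtain a gate $V_j$ for each $j\in\ell\mathbb Z^s$. It is supported in $j+\ell Q_2$ and creates its own copy of $\mathcal K$, which we again call a wire.

Colour $j$ by the class of $j/\ell$ modulo $20$, and order the $q$ colours once and for all. Gates of the same colour commute. For finite $X\subset\ell\mathbb Z^s$, let $W$ be the product of the gates $V_j$, $j\in X$, applied in order of colour.

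**Lemma 4.2.** *Let $O\subset\mathbb R^s$ be bounded and open, and suppose that $X$ contains all lattice points within distance $3\ell$ of $O$. There is a normal $*$-homomorphism $\lambda_O$ from $\mathcal A(O)$ to the operators on the wires at these points such that*
$$\lambda_O(x)W=Wx.$$
*It does not depend on $X$.*

*Proof.* First let $G\subset O$ be compact with diameter at most $\ell/4$. Move $y\in\mathcal A[G]$ through the gates one at a time. A gate whose support misses the current support of $y$ in the field commutes with $y$. For any other gate, use Proposition 4.1 (b), tensored with the identity on the earlier wires.

At most one gate of each colour is of the second kind. So the support stays within distance $qr\ell=\ell/5$ of $G$, and only wires within distance $3\ell$ of $G$ are involved.

Let $j$ be a lattice point nearest to some point of $G$. Then $G^{+\ell/5}\subset j+\ell Q_1^\circ$. Once the gate $V_j$ has been passed, the support in the field is therefore empty. We obtain an operator $\hat y$ on the wires alone, with $\hat yW=Wy$ and $\hat y^*W=Wy^*$.

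Let $\mathcal C$ be the von Neumann algebra generated by all these operators $\hat y$, as $G$ and $y$ vary. Its elements commute with $WW^*$. Hence $\pi(c)=W^*cW$ is a normal $*$-homomorphism on $\mathcal C$, and $cW=W\pi(c)$. By additivity, $\pi(\mathcal C)=\mathcal A(O)$.

The map $\pi$ restricts to an isomorphism on the central summand complementary to its kernel. Let $\lambda_O$ be the inverse. Both $\mathcal C$ and $\pi$ are determined by the pairs $(\hat y,y)$, which do not depend on $X$. ∎

### 4.3 Passing from one scale to the next

Write $V_{k,j}$ for the gates at scale $\ell_k$, and $W_k$ for their product over $X_k$.

Fix $j\in X_k$ with $k<k_*$. Apply Lemma 4.2 at scale $\ell_{k+1}$ to the open cube of half-side $3\ell_k$ around $j$. The resulting map $\lambda$ involves the points of $\ell_{k+1}\mathbb Z^s$ within distance $9\ell_k$ of $j$. All of them belong to $X_{k+1}$. If $V_{k,j}=\sum_iv_i\otimes e_i$, put
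$$G_{k,j}=\sum_i\lambda(v_i)\otimes e_i+(1-\lambda(1))\otimes e_0.$$
This is an isometry acting on wires only, and
$$G_{k,j}W_{k+1}=W_{k+1}V_{k,j}.\tag{3}$$
Points of the same colour are at least $20\ell_k$ apart, so their gates $G_{k,j}$ act on disjoint wires. These gates therefore form the layers of a MERA with wires $\mathcal K$.

**Proposition 4.3 (Exact reproduction of correlation functions).** *Start from $W_{k_*}\Omega$ and apply the gates $G_{k,j}$, layer by layer and in order of colour. At any moment during layer $k$ the state is*
$$W_{k_*}\cdots W_{k+1}W_k'\,\Omega,\tag{4}$$
*where $W_k'$ is an initial part of the product $W_k$. The final state $\Psi_\infty$ satisfies*
$$\langle\Psi_\infty,\lambda_{O_1}(x_1)\cdots\lambda_{O_n}(x_n)\Psi_\infty\rangle=\omega(x_1\cdots x_n)$$
*for all open $O_i\subset\Lambda$ and $x_i\in\mathcal A(O_i)$. Here the maps $\lambda_{O_i}$ are taken at scale $a$.*

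*Proof.* The gate $G_{k,j}$ commutes with $W_{k'}$ for $k'>k+1$, since they act on different tensor factors. So (4) follows from (3) by induction. In particular $\Psi_\infty=W_{k_*}\cdots W_0\Omega$. On the wires of $X_0$ this has the same reduced state as $W_0\Omega$, and Lemma 4.2 gives the claim. ∎

## 5 Approximating correlation functions

### 5.1 Truncated wires

**Lemma 5.1.** *For each $k$ and each integer $\chi\ge2$ there is a projection $P_k$ of rank $\chi$ on the wire space of level $k$ with the following property. In every state (4), and for every wire of level $k$ present in it, the expectation value of $1-P_k$ is at most $\vartheta(\log\chi)$.*

*Proof.* We first work on $\mathbb T$ at scale $\ell_k$. Let $\eta=\rho_{\mathbb T}^{1/2}\in\mathcal H_{\mathbb T}\otimes R$, and let $\Pi$ be the projection onto energies below $E$ on both $\mathcal H_{\mathbb T}$ and $R$. Proposition 4.1 (c) gives $\|(1-\Pi)V\eta\|\le\vartheta(E)$.

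By (A3), $\Pi$ has rank at most $Ce^E$. This bounds the Schmidt rank of $\Pi V\eta$ between $\mathcal K$ and the other factors. Choosing $E=\log\chi-C$, we find a projection $P_k$ of rank $\chi$ with
$$\rho_{\mathbb T}(y)\le\vartheta(\log\chi),\qquad y=V^*(1\otimes(1-P_k))V\in\mathcal A[Q_2].\tag{5}$$
For small $\chi$ this holds trivially.

Now consider the wire at $j$, of level $k$, in a state (4). Gates applied later in that product do not act on this wire. Its reduced state is therefore that in $W_kW_{k-1}'\Omega$ or in $W_k'\Omega$. This also covers wires left over from earlier layers, with $W_{k-1}'=W_{k-1}$. Hence the expectation value of $1-P_k$ is
$$\omega\circ\Phi_1\circ\dots\circ\Phi_m(y),$$
where $y$ is now centred at $j$ and the $\Phi_i$ are the channels of preceding absorbers of levels $k-1$ and $k$.

A channel acts trivially on an operator whose support it misses. Each colour enlarges the support of the operator by at most the diameter of one gate, which is $4\ell_k$ or $2\ell_k$. We may therefore omit all but a bounded number of the channels. The remaining ones are supported in the open cube $O$ of half-side $10q\ell_k$ around $j$, and they map $\mathcal A(O)$ to itself.

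The closure of $O$ fits in the flat chart of the torus centred at any of these gates, since that chart has half-side at least $25q\ell_k$. Let $\rho_i$ be the Gibbs state of the torus belonging to $\Phi_i$, and $\rho$ that of the torus belonging to $y$.

By (A4), $\omega\prec\rho$ on $\mathcal A(O)$, and any two of the states $\rho,\rho_1,\dots,\rho_m$ are related by $\prec$ there in both directions. When comparing levels $k-1$ and $k$, note that the torus $\mathbb T$ at scale $\ell_k$ is $2\mathbb T$ at scale $\ell_{k-1}$ with its Hamiltonian doubled. By Lemma 2.2 (iii), this factor of two does not matter. Only finitely many relative positions occur, so the constants are uniform.

Proposition 4.1 (c) and Lemma 2.2 now show that on $\mathcal A(O)$
$$\phi\prec\rho\quad\Longrightarrow\quad\phi\circ\Phi_i\prec\rho_i\circ\Phi_i\prec\rho_i\prec\rho.$$
Using this $m$ times gives $\omega\circ\Phi_1\circ\dots\circ\Phi_m\prec\rho$. Together with (5), this proves the lemma. ∎

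### 5.2 Approximation using finite bond dimension

For disjoint regions we extend $\omega$ to the algebraic tensor product of their algebras by $\omega(x_1\otimes\dots\otimes x_n)=\omega(x_1\cdots x_n)$. We use the spatial norm on this tensor product.

**Theorem 5.2.** *Assume (A1)–(A4). There are $C,\nu>0$ such that for all $L\ge2a$ and $\chi\ge2$ there exist*

- *a MERA $\Psi$ of bond dimension $\chi$, and*
- *for each open $O\subset\Lambda$, a unital completely positive map $\Gamma_O$ from $\mathcal A(O)$ to the operators on the wires of $X_0$ within distance $3a$ of $O$,*

*with the following property. Let $O_1,\dots,O_n\subset\Lambda$ be open sets at mutual distances greater than $6a$. Let $m$ be the number of points of $X_0$ within distance $3a$ of their union. Then every $x$ in the algebraic tensor product of the $\mathcal A(O_i)$ satisfies*
$$\big|\omega(x)-\langle\Psi,(\Gamma_{O_1}\otimes\dots\otimes\Gamma_{O_n})(x)\Psi\rangle\big|\le C\min\{N,m\log N\}\,e^{-(\log\chi)^\nu}\|x\|.$$

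*If the theory is scale invariant, $C$ and $\nu$ do not depend on $a$. The gates can then be chosen independent of $k$ and $L$, and periodic in $j/\ell_k$ with period $40$.*

*Proof.* We abbreviate $\vartheta=\vartheta(\log\chi)$.

*The top vector.* Project all wires of $W_{k_*}\Omega$ by $P_{k_*}$ and normalize. Their number is bounded, so by Lemma 5.1 this changes the vector by at most $\vartheta$. If the projection vanishes, the claimed bound is trivial. The field factor now has Schmidt rank at most $\chi^{|X_{k_*}|}$, and no gate acts on it. We identify its support with a subspace of the auxiliary wires.

*The gates.* For a gate $G$, let $P_{\rm in}$ and $P_{\rm out}$ be the products of the projections $P_k$ on its input and output wires. Put $T=P_{\rm out}GP_{\rm in}$. The range of $P_{\rm out}$ has larger dimension than that of $P_{\rm in}$. Hence $T=\hat G|T|$ for an isometry $\hat G$ from the range of $P_{\rm in}$ to that of $P_{\rm out}$. Extend $\hat G$ by zero.

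Let $\psi$ be the exact state just before $G$ is applied. Lemma 5.1, applied to $\psi$ and $G\psi$, gives $\|(G-T)\psi\|\le\vartheta$. Consequently
$$\|(\hat G-T)\psi\|^2=\|(P_{\rm in}-|T|)\psi\|^2\le1-\|T\psi\|^2\le\vartheta.$$
So $\|(G-\hat G)\psi\|\le\vartheta$.

Let $\Psi$ be the MERA formed by the truncated top vector and the gates $\hat G$. All gates are contractions, so the errors add. There are $O(N)$ gates, and therefore
$$\|\Psi-\Psi_\infty\|\le CN\vartheta.$$

*The observables.* The map
$$\tilde\lambda_O(x)=\lambda_O(x)+\omega(x)(1-\lambda_O(1))$$
is unital and completely positive, and it still satisfies $\tilde\lambda_O(x)W_0=W_0x$. Let $\Gamma_O$ be its compression to the truncated wires.

The regions $O_i$ use disjoint sets of wires. Hence $\hat x=(\bigotimes_i\tilde\lambda_{O_i})(x)$ has norm at most $\|x\|$. Its expectation value in $\Psi_\infty$ is $\omega(x)$, as in Proposition 4.3. Its expectation value in $\Psi$ is that of $(\bigotimes_i\Gamma_{O_i})(x)$. This proves the bound with the factor $N$.

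*The causal cone.* In both circuits, delete all gates outside the backward causal cone of the $m$ observed wires. This changes neither the expectation values nor the reduced states on the inputs and outputs of the remaining gates.

Layer $k$ widens the cone by at most $18q\ell_k$. Summing over the finer layers, the cone in layer $k$ stays within distance $C\ell_k$ of the observed points. It therefore contains $O(m)$ gates per layer and $O(m\log N)$ gates in total. The preceding estimate, applied to these gates, gives the second bound.

*Scale invariance.* In this case we use the same absorber and projection at every scale. By Lemma 4.2, $G_{k,j}$ then depends only on the position of $j$ relative to the colourings of levels $k$ and $k+1$. We make the same choice of $\hat G$ for equal gates. ∎

### 5.3 Recovering the MPS and PEPS

**Corollary 5.3.** *For $0<\epsilon<1$, the error in Theorem 5.2 is at most $\epsilon\|x\|$ for some $\chi$ with $\log\chi=O(\log^{1/\nu}(N/\epsilon))$. The vector $\Psi$ is then a PEPS on the grid $X_0$, or an MPS if $s=1$, whose bond and site dimensions are at most*
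$$\exp\big(O(\log^{1+1/\nu}(N/\epsilon))\big).$$
*It can be prepared with $N\chi^{O(1)}$ two-qubit gates.*

*Proof.* The first claim follows by solving the bound of Theorem 5.2 for $\chi$. We may take $\chi$ to be a power of two.

Place each tensor of the MERA at the nearest point of $X_0$, and route each connection along a shortest lattice path. Tensors of layer $k$ move by $O(\ell_k)$, and their connections have length $O(\ell_k)$. So each edge carries $O(1)$ wires from each layer, and each site receives $O(1)$ open wires from each layer. There are $O(\log N)$ layers, which gives dimensions $\chi^{O(\log N)}$.

Finally, each of the $O(N)$ tensors is an isometry on $O(\log\chi)$ qubits. It therefore decomposes into $\chi^{O(1)}$ two-qubit gates. ∎

This completes the proof of Theorem 1.1.

## 6 Summary and Outlook

Local covariance and Haag duality allow a field theory to be encoded locally in a lattice, and they relate the encodings at neighbouring scales by a circuit of bounded depth. Two bounds on Gibbs states make the resulting MERA compressible to quasi-polynomial bond dimension. The conclusion also holds for every subnet of a theory satisfying the assumptions.

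The main open problem is to verify (A1)–(A4) for an interacting model with $s\ge2$. The scale uniformity in (A4) is a real restriction. We do not expect it in phases with domain walls or topological order. Fermions would require a graded version of the argument, and theories with higher-form symmetries would require a substitute for (A2).

Each application of Theorem 3.2 worsens the exponent in the energy tails. A version without this loss is the natural route to polynomial bond dimension. It also remains open to find the tensors efficiently, and to treat long real-time evolution.

## Appendix A: Verification of the examples

### A.1 The massive scalar field

At scale $\ell\ge a$ the one-particle Hamiltonian is $h=(-\Delta+m^2\ell^2)^{1/2}\ge ma$, and $H=d\Gamma(h)$. For real Cauchy data $f=(f_1,f_2)$ put
$$Jf=2^{-1/2}(h^{-1/2}f_1+ih^{1/2}f_2).$$
The algebra $\mathcal A(O)$ is generated by the Weyl operators $\mathsf W(f)$ with $f\in C_c^\infty(O)^2$. Their vacuum expectation value is $e^{-\|Jf\|^2/2}$.

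Assumption (A3) follows from Weyl's law. By Araki's duality theorem [21], $\mathcal A(\Sigma\setminus F)'$ is generated by data in $H^{-1/2}\oplus H^{1/2}$ supported in $F$. Such data can be mollified within any neighbourhood of $F$, which gives (A2). All of (A1) is standard except normality of the isomorphisms. We prove normality together with (A4).

Let $\Sigma,\Sigma'$ share $U$, and let $O^{2\delta}\Subset U$. Primes refer to $\Sigma'$, and all data $f$ below are supported in $O$. Let $\phi$ be the Gibbs state of $\Sigma$, or the vacuum if $\Sigma=\mathbb R^s$. Write $\phi(\mathsf W(f))=e^{-Q(f)}$, so that
$$Q(f)=\tfrac12\langle Jf,\coth(h/2)Jf\rangle\quad\text{or}\quad Q(f)=\tfrac12\|Jf\|^2,$$
respectively. Put $Q'(f)=\frac12\|J'f\|^2$.

*Comparing covariances.* Call an even function $g$ *short-range* if its Fourier transform is supported in $[-\delta,\delta]$. By finite propagation speed [22], $g(h)f_i$ is then supported within distance $\delta$ of $\operatorname{supp}f_i$ and is the same on both spaces.

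Away from the origin, the Fourier transform of $|\lambda|^{-1}$ is an affine function of $\log|t|$. Multiplying it by a Gevrey cutoff of order $3/2$ shows that, on $[ma,\infty)$, the functions $\lambda^{-1}$ and $\lambda=\lambda^2\lambda^{-1}$ are short-range up to errors $O(e^{-2\sqrt\lambda})$.

For $p=2,3$ there are also short-range functions $g_p$ bounded above and below by positive multiples of $e^{-|\lambda|^{1/p}}$. To obtain them, convolve that function with $|\hat\beta|^2$, where $\beta$ is an even Gevrey bump of order $3/2$ supported in $[-\delta/2,\delta/2]$. Put
$$B_p(f)=\|g_p(h)f_1\|^2+\|g_p(h)f_2\|^2,\qquad n_p=\sum_\pm h^{\pm1/2}g_p(h)\,1_{O^\delta}\,g_p(h)h^{\pm1/2}.$$
The forms $B_p$ agree on the two spaces. The operators $n_p$ are real and positive, with uniformly bounded trace. The preceding facts give
$$|Q-Q'|\le CB_2,\qquad B_p(f)\le2\langle Jf,n_pJf\rangle,\qquad\langle Jf,n_2Jf\rangle\le CB_3(f).\tag{6}$$

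*Domination.* Let $n=C_1n_2$ with $C_1$ large. Let $\tilde\phi$ be obtained from $\phi$ by a random Gaussian displacement that multiplies its characteristic function by $e^{-\langle Jf,nJf\rangle}$. Then
$$\phi\le\det(1+n)\,\tilde\phi.$$
Indeed, if $\phi$ is the vacuum, $\tilde\phi$ is a quasi-free density matrix having the vacuum as an eigenvector with eigenvalue $1/\det(1+n)$. The Gibbs state is a mixture of displaced vacua, so the inequality holds for it too.

By (6), on data supported in $O$,
$$\tilde\phi(\mathsf W(f))=e^{-Q'(f)-Q''(f)},\qquad0\le Q''(f)\le C\langle J'f,n_3'J'f\rangle.$$
Extend $Q''$ to a real quadratic form on the one-particle space of $\Sigma'$ with the same bounds. The resulting state $\sigma'$ is a mixture of coherent states, whose amplitudes $z$ are Gaussian with covariance at most $Cn_3'$.

Since $(H')^{1/4}\le d\Gamma(h'^{1/4})$,
$$\sigma'\big(e^{c(H')^{1/4}}\big)\le\mathbb E\exp\langle z,(e^{ch'^{1/4}}-1)z\rangle.$$
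The right side is bounded for small $c$, because $\mathrm{Tr}\,[(e^{ch'^{1/4}}-1)n_3']$ tends to zero uniformly as $c\to0$. Thus $\phi\le C\sigma'$ on the Weyl algebra of $O$, with $\sigma'$ tame on $\Sigma'$.

The state $\phi$ is faithful on $\mathcal A(O)$, by the Reeh–Schlieder theorem if $\Sigma=\mathbb R^s$. So the identification of Weyl operators extends normally in one direction, and by symmetry in both. Lemma 2.2 (iii) now gives (A4).

### A.2 Holomorphic conformal nets

We first show that (A4) is automatic for ground states at a fixed scale. The proof is a quantitative form of an analyticity argument of Borchers [23].

**Lemma A.1.** *Assume (A1) and (A3) at one scale. Let closed spaces $\Sigma,\Sigma'$ share $U$, and let $O\Subset U$. If $\Sigma$ has a unique ground state $\omega_\Sigma$, then $\omega_\Sigma\prec\rho_{\Sigma'}$ on $\mathcal A(O)$.*

*Proof.* Choose $\delta$ with $O^\delta\Subset U$. By normality there are a contraction $T:\mathcal H_{\Sigma'}\to\mathcal H_\Sigma$ intertwining $\mathcal A(O^\delta)$ and a unit eigenvector $\psi$ of $H_{\Sigma'}$ such that $\kappa=\langle\Omega_\Sigma,T\psi\rangle\ne0$.

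Let $b=x^{1/2}$ with $0\le x\le1$ in $\mathcal A(O)$. The function $t\mapsto be^{itH_\Sigma}T\psi$ is holomorphic and bounded by $1$ in the upper half-plane. For real $|t|\le\delta$ its norm is $\|Tb(-t)\psi\|\le\|b\psi\|$.

The harmonic measure of $[-\delta,\delta]$ at $i\tau$ is at least $c/\tau$ for $\tau\ge1$. By the two-constants theorem and the gap $g>0$ of $H_\Sigma$,
$$|\kappa|\,\|b\Omega_\Sigma\|\le\|b\psi\|^{c/\tau}+e^{-g\tau}.$$
If $\rho_{\Sigma'}(x)\le e^{-u}$, then $\|b\psi\|^2\le Ce^{-u}$. Take $\tau=\sqrt u$. ∎

Now consider a diffeomorphism covariant conformal net that is holomorphic, meaning that its $\mu$-index is one. Assign its vacuum sector to a circle of length $T$, with $H=2\pi L_0/T$. Assign the same sector to $\mathbb R$, with the translation generator. This theory is scale invariant.

Assumption (A1) follows from diffeomorphism covariance and the split property [24]. Assumption (A2) follows from Haag duality for finite unions of intervals [12, 25]. Assumption (A3) is Theorem B of [27].

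For (A4) we use the following results of Henriques and Tener ([26] and Theorem A of [27]).

- Each conformal disc $D$ has a vacuum Hilbert space. Local operators $y_i$ placed on disjoint intervals in $D$ define a vector $|y_1\cdots y_n\rangle_D$. An operator on $\partial D$ acts by multiplication, and the empty insertion is the vacuum.
- Each holomorphic embedding $\mathfrak d:D_1\sqcup\dots\sqcup D_n\to D$ induces a bounded map $Y_{\mathfrak d}$ on the tensor product of these spaces, which carries insertions to their images.
- The maps $Y_{\mathfrak d}$ depend holomorphically on $\mathfrak d$ in finite-dimensional families. The map $z\mapsto rz$ of the unit disc $\mathbb D$ induces $r^{L_0}$.

Let $I\subset\partial\mathbb D$ be a closed interval, and let $0\le y\le1$ in $\mathcal A(I)$. Let $B$ be a disc containing $I$ in its interior. We need two estimates.

First, if $B\subset\mathbb C\setminus\{0\}$ and $r$ is small, the embedding $rB\sqcup r^2\mathbb D\to\mathbb D$ gives
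$$\|r^{L_0}yr^{L_0}\|\le C\,\big\||y\rangle_B\big\|.\tag{7}$$

Second, if $B$ is a round disc in the Riemann sphere, there is $\alpha>0$ with
$$\big\||y\rangle_B\big\|\le C\|y\Omega\|^\alpha.\tag{8}$$
To see this, choose a disc $D_1\subset\mathbb D\cap B^\circ$ whose boundary contains a neighbourhood of $I$ in $\partial\mathbb D$. The Möbius maps $g$ with $gD_1\subset\mathbb D^\circ$ form an open set. It is connected, since one can move the pole within the complement of $D_1$ and rescale.

On this set, $|g_*y\rangle_{\mathbb D}=Y_{g|D_1}(y\Omega_{D_1})$ is holomorphic in $g$ and locally bounded, uniformly in $y$. Where $g\mathbb D\subset\mathbb D^\circ$, it equals $Y_{g|\mathbb D}(y\Omega)$ and is locally $O(\|y\Omega\|)$. Applying the two-constants theorem along a chain of balls propagates this bound to a map with $gB=\mathbb D$. This proves (8).

Let $I$ be an interval in a circle $\Sigma$ of length $T$, and regard it also as an interval of $\mathbb R$. Take a Euclidean disc $B$ around $I$ of diameter less than $T$. It is round for $\mathbb R$, and $u\mapsto e^{2\pi iu/T}$ embeds it in $\mathbb C\setminus\{0\}$. By (7) and (8), matrix elements of $y$ between unit vectors of energy below $E$ on $\Sigma$ are at most $Ce^{CE}\omega(y)^{\alpha/2}$. As in Lemma 2.2 (iii), this gives $\rho_\Sigma\prec\omega$ on $\mathcal A(I)$.

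Next place $I$ in a circle $\Sigma^*$ much longer than $I$. Take $B$ round in the exponential coordinate of $\Sigma^*$ and avoiding $0$ and $\infty$. The logarithm, followed by a suitable Cayley transform of the line, embeds $B$ in $\mathbb C\setminus\{0\}$. Then (7) and (8) give $\omega\prec\omega_{\Sigma^*}$ on $\mathcal A(I)$.

Finally, let $\Sigma,\Sigma',U,O$ be as in (A4). Circles contained in $U$ are common tensor factors and can be removed by Lemma 2.2 (ii). In every other component of $\Sigma$, the closure of $O$ lies in the interior of a closed interval. Replace each such component by a long circle containing that interval.

The preceding two paragraphs and Lemma 2.2 show that $\rho_\Sigma$, or $\omega$, is related by $\prec$ on $\mathcal A(O)$ to the ground state of the new space. Lemma A.1 relates that ground state to $\rho_{\Sigma'}$, and (A4) follows.

## References

[1] R. König, V. B. Scholz, Matrix product approximations to conformal field theories, arXiv:1509.07414.

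[2] G. Vidal, Phys. Rev. Lett. 101 (2008) 110501.

[3] J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly, V. B. Scholz, Rigorous free fermion entanglement renormalization from wavelet theory, arXiv:1707.06243.

[4] F. Witteveen, V. Scholz, B. Swingle, M. Walter, Quantum circuit approximations and entanglement renormalization for the Dirac field in 1+1 dimensions, arXiv:1905.08821.

[5] F. Witteveen, M. Walter, Bosonic entanglement renormalization circuits from wavelet theory, arXiv:2004.11952.

[6] G. Cheng, L. Chen, Z.-C. Gu, L.-Y. Hung, Phys. Rev. X 15 (2025) 011073.

[7] M. B. Hastings, J. Stat. Mech. (2007) P08024.

[8] OpenAI, Polynomial PEPS approximation of gapped square-grid ground states, preprint (2026), github.com/openai/math.

[9] I. Cirac, R. Trivedi, Efficient representations by PEPS: critical free-fermion and chiral topological states, arXiv:2611.17936.

[10] S. Doplicher, R. Longo, Invent. Math. 75 (1984) 493.

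[11] P. Calabrese, J. Cardy, J. Stat. Mech. (2004) P06002.

[12] R. Longo, F. Xu, Commun. Math. Phys. 251 (2004) 321.

[13] P. Arrighi, V. Nesme, R. Werner, J. Comput. Syst. Sci. 77 (2011) 372.

[14] B. Swingle, J. McGreevy, Phys. Rev. B 93 (2016) 045127.

[15] I. H. Kim, B. Swingle, Robust entanglement renormalization on a noisy quantum computer, arXiv:1711.07500.

[16] T. Barthel, M. Kliesch, J. Eisert, Phys. Rev. Lett. 105 (2010) 010502.

[17] D. Buchholz, E. H. Wichmann, Commun. Math. Phys. 106 (1986) 321.

[18] R. Brunetti, K. Fredenhagen, R. Verch, Commun. Math. Phys. 237 (2003) 31.

[19] H. Casini, M. Huerta, J. M. Magán, D. Pontello, JHEP 04 (2021) 277.

[20] Y. Kawahigashi, R. Longo, Adv. Math. 206 (2006) 729.

[21] H. Araki, J. Math. Phys. 4 (1963) 1343.

[22] J. Cheeger, M. Gromov, M. Taylor, J. Differential Geom. 17 (1982) 15.

[23] H.-J. Borchers, Commun. Math. Phys. 4 (1967) 315.

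[24] V. Morinelli, Y. Tanimoto, M. Weiner, Commun. Math. Phys. 357 (2018) 379.

[25] Y. Kawahigashi, R. Longo, M. Müger, Commun. Math. Phys. 219 (2001) 631.

[26] A. Henriques, J. Tener, Every conformal net has an associated unitary VOA, arXiv:2507.20735.

[27] A. Henriques, J. Tener, A genus zero functorial CFT associated to the vacuum sector of a conformal net, arXiv:2608.24437.
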